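\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\var}{var}

\title[Short proofs for monodromy kernels]{Short proofs of two theorems on topological monodromy kernels}
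\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smooth curves in a very ample linear system on an algebraic surface have a monodromy representation into a mapping class group. Salter proved that in genus at least three its kernel is infinite whenever its image has finite index, and that for plane curves of degree at least four the kernel is large. We give short proofs of both theorems. The first follows from the finiteness of the Picard group of a discriminant complement. The second reduces to the trace of a $2\times2$ matrix, which we compute by hand.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective surface $X$ and a very ample line bundle $L$. Write $U_L\subset\abs{L}$ for the complement of the discriminant, and choose a curve $C\in U_L$. Carrying $C$ around loops in $U_L$ defines the \emph{topological monodromy}
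\[
\rho_{top}:\pi_1(U_L)\to\Mod(C),
\]
with values in the mapping class group of $C$.

This homomorphism often fails to be injective. Wajnryb \cite{Waj} found an element in the kernel of its local analogue for the singularity $E_6$, and Giannini \cite{Gia} showed that this local kernel contains a nonabelian free group. For plane quartics, Kuno \cite{Kun1} proved that the kernel is infinite, and R.~Harris \cite{Har} determined it. See \cite{Sal26} for a recent account of the subject. Our purpose is to give simpler proofs of the two main theorems of Salter's paper \cite{Sal24}. The first extends Kuno's result.

\begin{maintheorem}[Salter]\label{A}
Suppose that $C$ has genus $g\ge3$ and that $\rho_{top}(\pi_1(U_L))$ has finite index in $\Mod(C)$. Then $\rho_{top}$ has infinite kernel.

This applies when $X$ is toric, $L$ is ample, and the general curve in $\abs L$ is non-hyperelliptic of genus $g\ge5$. It also applies when $X$ is a complete intersection, $L=\cO(d)$ with $d>0$, and $g\ge3$.
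\end{maintheorem}

Like Kuno and Salter, we use a nonzero class in $H^2(\Mod(C);\Q)$ that vanishes on $U_L$. In \cite{Sal24} the vanishing is quoted from Kuno's work on Meyer functions \cite{Kun2}, and it is the substantial step. With the Hodge class in place of the signature cocycle, it becomes the elementary fact that every algebraic line bundle on $U_L$ is torsion.

Following Carlson and Toledo \cite{CT}, call a group \emph{large} if it maps with Zariski dense image to a noncompact semisimple real algebraic group.

\begin{maintheorem}[Salter]\label{B}
Let $X=\CP^2$ and $L=\cO(d)$ with $d\ge4$. Then $\ker(\rho_{top})$ is large. More precisely, it maps with Zariski dense image to $\PU(p,q)$ for some $p,q\ge1$.
\end{maintheorem}

The homomorphism comes from the cyclic covers of $\CP^2$ branched along the curves, as in \cite{CT}, and we keep Salter's idea of evaluating it on Wajnryb's element. The proof in \cite{Sal24} has four further ingredients: the identification of the image of $\rho_{top}$ with an $r$-spin mapping class group, calculations with distinguished bases in the covers, a computer calculation with $6\times6$ matrices, and the density theorem of \cite{CT}. We use none of them. Instead, we deform one plane curve with an $E_6$ singularity. This gives six complex reflections satisfying the Artin relations, and those relations force the inner products of their roots. Wajnryb's element is a word in just two reflections, so a single inner product determines its eigenvalues. Density follows from two commutator identities.

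\para{Conventions} Loops are composed so that monodromy is a homomorphism. Two group elements $a,b$ \emph{braid} if $aba=bab$. Hermitian forms are linear in the first variable. Our general references are \cite{AGV} for singularities and \cite{FM} for mapping class groups.

\para{Organization} Section~\ref{s:A} proves Theorem~\ref{A}, and the rest of the paper is independent of it. Section~\ref{s:plane} constructs Wajnryb's element for plane curves. Section~\ref{s:cyclic} treats the cyclic covers, and Section~\ref{s:B} proves Theorem~\ref{B}.

\section{Theorem \ref{A}: Infinite kernel via the Picard group}\label{s:A}

Let $\mathbb E$ be the Hodge bundle on the moduli stack $\cM_g$, with fiber $H^0(C,K_C)$ at $C$. We need the classical fact that
\[
c_1(\mathbb E)\ne0\quad\text{in }H^2(\cM_g;\Q)=H^2(\Mod(C);\Q)\qquad\text{for }g\ge3.
\]
Indeed, in this range $\cM_g$ contains a complete curve, on which $\det\mathbb E$ is ample; see \cite[Chapter 2]{HM}. The equivalent statement for the signature class is due to Meyer \cite{Mey}.

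\begin{proof}[Proof of Theorem \ref{A}]
Let $\Gamma$ be the image of $\rho_{top}$. Pullback along the classifying map $U_L\to\cM_g$ is the composite
\[
H^2(\Mod(C);\Q)\longrightarrow H^2(\Gamma;\Q)\longrightarrow H^2(\pi_1(U_L);\Q)\longrightarrow H^2(U_L;\Q).
\]
The first map is injective by transfer. The third is injective because a $K(\pi_1(U_L),1)$ is obtained from $U_L$ by adding cells of dimension at least three. If $\ker(\rho_{top})$ were finite, the second would be an isomorphism. The pullback of $\det\mathbb E$ would then be an algebraic line bundle on $U_L$ with nonzero rational Chern class.

There is no such bundle. Every algebraic line bundle on $U_L$ extends to the projective space $\abs L$, by taking the closure of a divisor, and so is a power of $\cO(1)$. The discriminant contains a hypersurface, since $U_L$ is not simply connected. If this hypersurface has degree $N$, its equation trivializes $\cO(N)$ on $U_L$. Hence $\ker(\rho_{top})$ is infinite.

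For the two families of examples, the hypothesis is supplied by the same theorems as in \cite{Sal24}, which we do not reprove. On a smooth toric surface an ample bundle is very ample, and $\Gamma$ has finite index if the general curve is non-hyperelliptic of genus at least five \cite[Theorem A]{Sal19}. For $\cO(d)$ on a smooth complete intersection surface, $\Gamma$ is the stabilizer of one of the finitely many $r$th roots of $K_C$, where $K_C\cong\cO_C(r)$ \cite[Theorems A and B]{BS}.
\end{proof}

\section{A relation in the monodromy of plane curves}\label{s:plane}

From now on $X=\CP^2$ and $L=\cO(d)$ with $d\ge4$. Let $\widetilde U$ be the space of forms $F(x,y,z)$ of degree $d$ that define smooth curves. It is a $\C^*$-bundle over $U=U_L$. Thus $\pi_1(U)$ is the quotient of $\pi_1(\widetilde U)$ by the central loop $\{tF:\abs t=1\}$, and we regard $\rho_{top}$ as defined on both groups.

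Suppose that the curve $F=0$ has exactly one singular point, lying off the line $z=0$. Write $\ell_F$ for the small loop $\{F-tz^d:\abs t=\epsilon\}$, joined to the base point by a path. When the singular point is a node, we call $\ell_F$ a \emph{meridian}. Its image under $\rho_{top}$ is the Dehn twist about its vanishing cycle. Since the discriminant is an irreducible hypersurface in a vector space, the meridians form one conjugacy class and generate $\pi_1(\widetilde U)$.

\subsection{An $E_6$ degeneration} Label the $E_6$ diagram so that $1,2,3,4,5$ is a path and $0$ is adjacent to $3$. We use the following classical description; see \cite{Bri}, \cite[Section 3.3]{AGV} and \cite{PV}.

\begin{theorem}\label{t:local}
For the miniversal deformation of $x^4+y^3$, the local fundamental group of the discriminant complement is generated by meridians $m_0,\dots,m_5$, with vanishing cycles $a_0,\dots,a_5$, such that for $i\ne j$:
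\begin{enumerate}
\item if $i$ and $j$ are adjacent, then $m_i,m_j$ braid and $a_i,a_j$ cross exactly once;
\item otherwise, $m_i,m_j$ commute and $a_i,a_j$ are disjoint.
\end{enumerate}
\end{theorem}

Let $F_0$ be a general linear combination of $x^4z^{d-4}$, $y^3z^{d-3}$, $x^d$ and $y^d$. By Bertini's theorem its curve is smooth away from $[0:0:1]$. Near that point $F_0=x^4f(x)+y^3g(y)$ with $f,g$ units. So $F_0$ is $x^4+y^3$ in suitable coordinates, and its Jacobian ideal is $(x^3,y^2)$. Adding small multiples of the six monomials $x^iy^jz^{d-i-j}$ with $i\le2$ and $j\le1$ therefore gives a miniversal deformation, and creates no singularities elsewhere.

We may thus view $m_0,\dots,m_5$ as meridians in $\pi_1(\widetilde U)$ and $a_0,\dots,a_5$ as simple closed curves on $C$. The loop $\ell_{F_0}$ lies in this deformation, so it is a word in the $m_i$.

\subsection{Wajnryb's element} Put
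\[
\Delta=(m_2m_4\,m_1m_3m_5)^3,\qquad m_0'=\Delta m_0\Delta^{-1},\qquad W=(m_0m_0'm_0)(m_0'm_0m_0')^{-1}.
\]
Here $\Delta$ is a standard word for the half twist in the braid group on six strands. The next relation is Wajnryb's \cite{Waj}, and we include a proof.

\begin{lemma}\label{l:waj}
$\rho_{top}(W)=1$.
\end{lemma}

\begin{proof}
Dehn twists about curves that cross once braid. So it suffices to show that $\rho_{top}(\Delta)$ carries $a_0$ to a curve crossing $a_0$ once.

A regular neighborhood $N$ of $a_1\cup\dots\cup a_5$ is the double cover of the disk $\abs\zeta\le5$ branched at $\pm1,\pm2,\pm3$. The curves $a_1,\dots,a_5$ lie over the segments between consecutive branch points, and their Dehn twists lift the standard generators of the braid group \cite[Section 9.4]{FM}. Represent the half twist by a map that rotates $\abs\zeta\le4$ through $\pi$ and slows to the identity across the collar $4\le\abs\zeta\le5$. Its lift $\delta$, extended by the identity outside $N$, represents $\rho_{top}(\Delta)$.

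The collar lifts to two annuli $A_1,A_2$, and the vertical diameter lifts to two disjoint arcs $\alpha,\alpha'$. Each arc joins $A_1$ to $A_2$, because an odd number of branch points lie on either side of the diameter. Since $a_0$ crosses $a_3$ once and misses the other curves, we may assume that $a_0\cap N=\alpha$.

Follow $\delta(\alpha)$ from its endpoint in $A_1$. It turns halfway around $A_1$ and arrives on $\alpha'$. It then follows $\alpha'$ to $A_2$, and turns halfway around $A_2$ to the other endpoint of $\alpha$. So it meets $\alpha$ only at the endpoints. As seen on entering $N$, it veers to the same hand at both ends. Hence $\delta(a_0)$ leaves $a_0$ on one side and rejoins it from the other. The two curves agree outside $N$, and perturbing this common arc leaves exactly one crossing.
\end{proof}

\section{Monodromy of the cyclic covers}\label{s:cyclic}

Choose a $d$th root of unity
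\[
\lambda=e^{i\theta},\qquad \tfrac{2\pi}5\le\theta\le\tfrac{4\pi}5.
\]
For $d\ge5$ this is possible because the interval has length at least $2\pi/d$. For $d=4$ take $\lambda=i$. Set
\[
\mu=-ie^{i\theta/2},\qquad s=\mu+\bar\mu=2\sin(\theta/2)>0,\qquad\text{so that}\quad 1-\mu s=-\mu^2=\lambda.
\]

For $F\in\widetilde U$, let $Y_F\subset\CP^3$ be the smooth surface $w^d=F(x,y,z)$. Let $\sigma$ be its automorphism $w\mapsto e^{2\pi i/d}w$. Write $Y$ for the surface over the base point, and $H\subset H_2(Y;\C)$ for the $\lambda$-eigenspace of $\sigma$. The intersection pairing gives a Hermitian form $h(u,v)=u\cdot\bar v$. It is nondegenerate on $H$, since the eigenspaces of $\sigma$ are mutually orthogonal. Monodromy preserves $h$ and commutes with $\sigma$, so we obtain the representation of Carlson and Toledo,
\[
\rho':\pi_1(\widetilde U)\to\Un(H).
\]
The central loop acts on $Y$ by $\sigma$, and hence on $H$ by the scalar $\lambda$. Therefore $\rho'$ descends to a homomorphism $\pi_1(U)\to\PU(H)$.

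Write $uv^*$ for the operator $h(\,\cdot\,,v)u$. When $h(v,v)=s$, put
\[
R_v=1-\mu\,vv^*.
\]
This is the unitary reflection that multiplies $v$ by $\lambda$ and fixes $v^\perp$. The goal of this section is the following proposition. Its first part is the Picard--Lefschetz formula for cyclic covers; compare \cite[Section 6]{CT} and \cite[Section 4]{Sal24}.

\begin{proposition}\label{p:roots}
After replacing $h$ by $-h$ if necessary, the following hold.
\begin{enumerate}
\item Every meridian acts on $H$ as some $R_v$ with $h(v,v)=s$. We call such a vector $v$ a \emph{root} of the meridian.
\item The meridians $m_0,\dots,m_5$ have linearly independent roots $v_0,\dots,v_5$ such that, for $i\ne j$, the product $h(v_i,v_j)$ is $-1$ if $i,j$ are adjacent and $0$ otherwise.
\end{enumerate}
\end{proposition}

Thus the $m_i$ act by the $E_6$ analogue of the Burau representation, in the unitary form familiar from \cite{Squ}. The proof uses one lemma from topology and one from linear algebra.

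\begin{lemma}\label{l:pham}
Suppose that $F=0$ has a single singular point, lying in the chart $z=1$, where $F=x^k+y^n$ in suitable local coordinates. Consider the $(k-1)(n-1)$ numbers
\[
\lambda\xi\eta,\qquad \xi^k=\eta^n=1,\quad \xi\ne1,\ \eta\ne1,
\]
and assume that none equals $1$. If $T=\rho'(\ell_F)$, then $T-1$ has rank $(k-1)(n-1)$, and these numbers are the eigenvalues of $T$ on the image of $T-1$.
\end{lemma}

\begin{proof}
Along the loop, the surfaces are locally $x^k+y^n-w^d=t$. Let $M\subset Y$ be this Milnor fiber. The group $\Z/k\times\Z/n\times\Z/d$ acts on it by rotating the coordinates. Pham's theorem (\cite{Pha}, \cite[Section 9]{Mil}) says that $H_2(M;\C)$ is the sum, with multiplicity one, of the characters that are nontrivial on all three factors, and that the local monodromy $T_M$ acts as the element $(1,1,1)$. Since $\sigma=(0,0,1)$, the listed numbers are the eigenvalues of $T_M$ on the $\lambda$-eigenspace $H_M$ of $\sigma$.

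The geometric monodromy can be taken to be the identity outside $M$. So $(T-1)H$ lies in the image of $H_M\to H$. Also, $T_M-1$ factors through the variation map as
\[
H_2(M)\longrightarrow H_2(Y)\longrightarrow H_2(M,\partial M)\xrightarrow{\ \var\ }H_2(M).
\]
As $T_M-1$ is invertible on $H_M$, the map $H_M\to H$ is injective and its image is exactly $(T-1)H$.
\end{proof}

\begin{lemma}\label{l:two}
Let $u,v\in H$ be linearly independent with $h(u,u)=h(v,v)=s$, and put $c=h(u,v)$.
\begin{enumerate}
\item If $R_u,R_v$ commute, then $c=0$. If they braid, then $\abs c=1$.
\item On the span of $u$ and $v$, the operator $(R_uR_vR_u)(R_vR_uR_v)^{-1}$ has determinant $1$ and trace
\[
2+(\abs c^2-1)^2(\abs c^2-s^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If the reflections commute, then $R_vu=u-\mu cv$ is proportional to $u$, so $c=0$. Next put
\[
u'=R_uR_vu=\mu^2(\abs c^2-1)u-\mu cv.
\]
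Conjugation by $R_uR_v$ takes $R_u$ to $R_{u'}$, so the operator in (2) is
\[
R_{u'}R_v^{-1}=(1-\mu\,u'u'^*)(1-\bar\mu\,vv^*).
\]
If it is the identity, then $u'$ is proportional to $v$, so $\abs c=1$. In general, on the span of $u,v$ it has determinant $\lambda\lambda^{-1}=1$ and trace $2-(s^2-\abs{h(u',v)}^2)$. The quantity in parentheses is the Gram determinant of $u',v$. By the formula for $u'$, it equals $(\abs c^2-1)^2$ times the Gram determinant $s^2-\abs c^2$ of $u,v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:roots}]
By Lemma~\ref{l:pham} with $k=n=2$, a meridian acts by a unitary operator that fixes a hyperplane and has an eigenvector $v$ with eigenvalue $\lambda\ne1$. The hyperplane is orthogonal to $v$, so $h(v,v)\ne0$. The sign of $h(v,v)$ is the same for all meridians, because they are conjugate. Changing the sign of $h$ if necessary and rescaling $v$ gives (1).

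Now apply Lemma~\ref{l:pham} to $F_0$, with $(k,n)=(4,3)$. The products $\xi\eta$ are the roots of unity of order $6$ or $12$. None has argument in $\pm[2\pi/5,4\pi/5]$, so the lemma applies and $\rho'(\ell_{F_0})-1$ has rank six. Since $\ell_{F_0}$ is a word in the $m_i$, the image of this operator lies in the span of their roots $v_0,\dots,v_5$. These roots are therefore independent. By Theorem~\ref{t:local} and Lemma~\ref{l:two}(1), $\abs{h(v_i,v_j)}$ is $1$ for adjacent $i,j$ and $0$ for all other $i\ne j$. The diagram is a tree, so multiplying the $v_i$ by suitable unit scalars makes each product along an edge equal to $-1$.
\end{proof}

\section{Theorem \ref{B}: Largeness via a single trace}\label{s:B}

\subsection{Detecting Wajnryb's element}

\begin{proposition}\label{p:eigen}
The operator $\rho'(W)$ has a real eigenvalue greater than $1$.
\end{proposition}

\begin{proof}
The vector $v_0'=\rho'(\Delta)v_0$ is a root of $m_0'$. By Proposition~\ref{p:roots}, applying $m_i$ to $\sum c_jv_j$ changes only the coefficient $c_i$, by the rule
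\[
c_i\longmapsto-\mu^2c_i+\mu\sum_{j\text{ adjacent to }i}c_j.
\]
Start from $v_0$ and apply the six factors of $\Delta$ in turn. Throughout, $c_0=1$.
\[
\begin{array}{l|ccc}
\text{after}&c_1=c_5&c_2=c_4&c_3\\ \hline
m_1m_3m_5&0&0&\mu\\
m_2m_4&0&\mu^2&\mu\\
m_1m_3m_5&\mu^3&\mu^2&\mu+\mu^3\\
m_2m_4&\mu^3&\mu^2+\mu^4&\mu+\mu^3\\
m_1m_3m_5&\mu^3&\mu^2+\mu^4&\mu+\mu^3+\mu^5\\
m_2m_4&\mu^3&\mu^2+\mu^4&\mu+\mu^3+\mu^5
\end{array}
\]
Thus $v_0$ and $v_0'$ are independent, and
\[
h(v_0',v_0)=s-(\mu+\mu^3+\mu^5)=\bar\mu\,(1-\lambda^2+\lambda^3).
\]
Using $s^2=2-2\cos\theta$ and $\pi\le5\theta/2\le2\pi$, we get
\[
\abs{h(v_0',v_0)}^2=3-2\cos\theta-2\cos2\theta+2\cos3\theta=1+s^2-2s\sin\tfrac{5\theta}2\ \ge\ 1+s^2.
\]
By Lemma~\ref{l:two}(2), $\rho'(W)$ acts on the span of $v_0,v_0'$ with determinant $1$ and real trace greater than $2$.
\end{proof}

\begin{remark}
Expanded in powers of $\lambda$, this trace is $-P(\lambda)$, where $P$ is the nineteen-term Laurent polynomial found by computer in \cite[Lemma 5.3]{Sal24}. For $\lambda=i$ it equals $50$.
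\end{remark}

\subsection{Zariski density} The last step is a variant of the density theorems of Deligne \cite[Section 4.4]{Del} and Carlson--Toledo \cite[Section 7]{CT}. It has a short proof here because $\lambda^2\ne1$.

\begin{proposition}\label{p:dense}
The image in $\PU(H)$ of a normal subgroup of $\pi_1(U)$ is either finite or Zariski dense.
\end{proposition}

\begin{proof}
We first note two properties of the set of all roots. The roots span $H$: a vector orthogonal to all of them is fixed by every meridian, hence by the central loop, which acts as $\lambda\ne1$. Moreover, the graph that joins non-orthogonal roots is connected. Indeed, for roots $u,v$, either $R_uv=v$ or both $v$ and $R_uv$ are joined to $u$. So the monodromy group preserves each component, while it is transitive on roots up to unit scalars.

Suppose the image is infinite, and let $0\ne\mathfrak g\subset\mathfrak{sl}(H)$ be the complexified Lie algebra of its Zariski closure. It is stable under conjugation by $R_v$ for every root $v$. Let $\mathfrak n$ be the normalizer of $\mathfrak g$ in the Lie algebra $\mathfrak{gl}(H)$. We claim that $uv^*\in\mathfrak n$ for all roots $u,v$.

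Let $P_v=vv^*/s$, the orthogonal projection onto $\C v$. The operator $\operatorname{ad}P_v$ is diagonalizable with eigenvalues $0,1,-1$. On its eigenspaces, $\operatorname{Ad}R_v$ acts by the distinct scalars $1,\lambda,\lambda^{-1}$. Hence $\operatorname{ad}P_v$ is a polynomial in $\operatorname{Ad}R_v$, and $P_v\in\mathfrak n$. It follows that $\mathfrak n$ contains
\[
[P_u,[P_u,P_v]]+[P_u,P_v]=2P_uP_v-2P_uP_vP_u.
\]
The last term is a multiple of $P_u$, and $P_uP_v=s^{-2}h(v,u)\,uv^*$. This proves the claim when $h(u,v)\ne0$. The general case follows by induction along paths in the graph, since for any roots $u,r,v$,
\[
[ur^*,rv^*]=s\,uv^*-h(u,v)\,rr^*.
\]

As the roots span $H$, the claim gives $\mathfrak n=\mathfrak{gl}(H)$. So $\mathfrak g$ is a nonzero ideal of the simple Lie algebra $\mathfrak{sl}(H)$, and hence is all of it. Since $\PU(H)$ is connected, the image is Zariski dense.
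\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma~\ref{l:waj}, $W$ defines an element of the normal subgroup $\ker(\rho_{top})$ of $\pi_1(U)$. By Proposition~\ref{p:eigen}, the unitary operator $\rho'(W)$ has an eigenvalue off the unit circle. So $h$ is indefinite, say of signature $(p,q)$, and $\rho'(W)$ has infinite order in $\PU(H)\cong\PU(p,q)$. By Proposition~\ref{p:dense}, $\ker(\rho_{top})$ has Zariski dense image in this noncompact simple group.
\end{proof}

\end{document}
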